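# A short proof of the refractory capacity plateau, and the capacity beyond it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varshney (arXiv:2611.02400) constructed a family of finite-state refractory channels whose feedback capacity equals a run-length-limited entropy on exactly one interval of the noise parameter. His proof uses an output-context graph, a Bellman potential and a Bayesian filter. We give a short, self-contained proof that uses none of them. Under every input strategy, the receiver can locate the start of each refractory period two symbols later. After this reduction, both directions of the theorem follow from one likelihood ratio, obtained by counting. The same method gives two quantities left open in the original paper: the feedback capacity beyond the plateau and the zero-error capacity at the endpoint.

## 1. Statements and previous work

Logarithms are to base two, $h$ is binary entropy, and $\mathrm{KL}$ is relative entropy.

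### The channel

Fix $d\ge2$ and $a\in[0,1]$. The channel $\mathsf{SRT}_d(a)$ of [1] has binary inputs $U_t$ and binary outputs $D_t$. Its states are
$$R=F_0,\ F_1,\dots,F_d,\qquad J=S_0,\ S_1,\dots,S_{d-1}.$$
The use at time $t$ starts in state $C_{t-1}$ and ends in state $C_t$, with $C_0=R$.

| State | Input | Output | Next state |
|---|---|---|---|
| $R$ | 0 | 0 | $R$ |
| $R$ | 1 | a fair bit | $F_d$ |
| $J$ | any | 0, with probability $1-a$ | $R$ |
| $J$ | any | 1, with probability $a$ | $F_d$ |
| $F_k$, $k\ge1$ | 0 | $\mathbf 1\{k=d\}$ | $F_{k-1}$ |
| $F_k$, $k\ge1$ | 1 (a *premature request*) | $\mathbf 1\{k=d\}$ | $S_{k-1}$ |
| $S_k$, $k\ge1$ | any | 0 | $S_{k-1}$ |

The encoder sees past outputs and may use private randomness. Write $C_{\rm fb}$ and $C_{0,\rm fb}$ for the fixed-blocklength capacities with vanishing and zero error. Let $\lambda>1$ solve $\lambda^{d+1}=\lambda^d+1$, and put
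$$\rho=\log\lambda,\qquad p=\lambda^{-d-1}=1-\lambda^{-1},\qquad \delta=h(a)-a .$$
As a function of $a$, $\delta$ is strictly concave and takes the values $0,\frac12,-1$ at $a=0,\frac12,1$. So it has exactly one positive root $a_c>\frac12$, and $\delta\ge0$ if and only if $a\le a_c$. Numerically $a_c\approx0.7729$.

The *$\varepsilon$-policy* uses independent coins to send 1 with probability $p$ in state $R$ and with probability $\varepsilon$ in state $F_1$. It sends 0 in all other states. Let $T_D$ be the law of $D^n$ under the $0$-policy; this is the test law of [1]. Let $N_{\rm p}$ be the number of premature requests in $n$ uses.

### The main theorem

**Theorem 1.** For every $d\ge2$ and $a\in[0,1]$:

**(a)** $C_{0,\rm fb}=\rho$.

**(b)** $C_{\rm fb}=\rho$ if and only if $a\le a_c$. Hence $C_{\rm fb}>C_{0,\rm fb}$ for $a>a_c$.

**(c)** Under the $\varepsilon$-policy, the directed information rate $\mathcal I_a(\varepsilon)=\lim_n \frac1n I(U^n\to D^n)$ exists and is achievable. As $\varepsilon\downarrow0$,
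$$\mathcal I_a(\varepsilon)=\rho+\frac{p\,(a-h(a))}{1+dp}\,\varepsilon+O(\varepsilon^2).$$

**(d)** If $0<a<a_c$, every code sequence with vanishing error and rate tending to $\rho$ satisfies $\mathbb E N_{\rm p}=o(n)$ and $\mathrm{KL}(P_{D^n}\|T_D)=o(n)$.

Except for the zero-error statement at $a=1$, this is due to Varshney. It is his main capacity theorem [1, Theorem 6], together with the operational conclusions of [1, Theorem 5]. The rate $\rho$ had appeared earlier for a noiseless refractory channel in work of Mayya, Mainsah and Reeves [2].

The only previous proof I know is the one in [1], which builds on the $Q$-graph and duality methods of [3, 4]. It has three parts.

- The converse constructs a graph of $d+3$ output contexts and finds its $2d+6$ reachable state–context pairs. It then specifies a potential on these pairs and verifies the Bellman relations row by row.
- Achievability beyond $a_c$ uses a second Bayesian filter with $d+5$ contexts, the stationary law of the channel state, and a resetting construction.
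- The zero-error converse is deduced from the Shannon converse at $a=\frac12$.

### What is new

Section 2 proves Theorem 1 without these constructions and without using any result of [1]. It needs only elementary information inequalities and the strong law of large numbers.

The simplification comes from Step 1 below. Varshney uses a finite-delay decoding rule for his prescribed codewords [1, Lemma 2]. We observe that such a rule holds on *every* trajectory. It can therefore be applied to the channel itself, in the converse as well as in the coding argument, and no posterior has to be tracked.

The zero-error capacity at $a=1$ and the Shannon capacity for $a>a_c$ are explicitly left undetermined in [1]. Theorem 1(a) gives the first. The next theorem, proved in Section 3, gives the second.

**Theorem 2.** Put $\theta=0$ for $a\le a_c$ and $\theta=1-h(a)/a$ for $a>a_c$. Let $\Lambda>1$ be the unique solution of
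$$\Lambda^{d+1}=\frac1{\Lambda-1}+\frac{2^\theta+2^{-\theta}}2 .\tag{1}$$
Then $C_{\rm fb}=\log\Lambda$ for every $a\in[0,1]$. At any fixed larger rate, the probability of correct decoding tends to zero exponentially.

The strong converse was proved in [1] for $a=\frac13$. Section 4 recovers the finite-block bound and the Bellman potential of [1]. Sections 3 and 4 are not needed for Theorem 1.

Several ingredients are borrowed. Comparison with a fixed output law is classical [5]. The zero-error converse is an adversary argument in the style of Shannon [6], and threshold decoding is from [7]. The $\varepsilon$-policy, and the idea that its gain is linear while its divergence cost is quadratic, are from [1].

## 2. Proof of Theorem 1

### Step 1. The receiver sees the pulses

Say that there is a *pulse* at time $t$ if $C_t=F_d$. Let $A_t$ be the indicator of this event, with $A_0=0$. Call time $t$ *free* if $C_{t-1}\in\{R,J\}$. The table shows the following, whatever the inputs are.

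- Pulses occur only at free times.
- The non-free times are exactly the $d$ times after each pulse, and their outputs are $10^{d-1}$.
- If $A_t=0$, then $D_t=A_{t-1}$.

Consequently
$$A_t=1\iff (D_{t+1},D_{t+2})=(1,0).\tag{2}$$
The forward implication holds because $d\ge2$. Conversely, $D_{t+2}=0$ excludes a pulse at $t+1$, so $A_t=D_{t+1}$.

Define $Y_t=D_t$ if $A_t=1$, and $Y_t=*$ otherwise. Then $Y^n$ determines $D^n$, and by (2), $D^{n+2}$ determines $Y^n$. The encoder knows $Y_t$ without delay, because it can compute the state from its inputs and the feedback.

So every code for the output $D$ is a code for the output $Y$. Every code for $Y$ becomes a code for $D$ after two extra channel uses. **We may therefore take $Y$ as the channel output.**

At a non-free time, $Y_t=*$. At a free time, the law of $Y_t$ on $(*,0,1)$ is one of
$$\underbrace{(1,0,0)}_{R,\ \text{input }0},\qquad \underbrace{(0,\tfrac12,\tfrac12)}_{R,\ \text{input }1},\qquad \underbrace{(1-a,0,a)}_{J}.\tag{3}$$

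### Step 2. Zero-error capacity

Let $K_n$ count the binary words of length $n$ with at least $d$ zeros between any two ones. Splitting on the first symbol gives $K_n=K_{n-1}+K_{n-d-1}$ for $n>d$. Since $\lambda^n$ satisfies the same recurrence, $K_n=\Theta(\lambda^n)$.

Sending such a word gives $A^n=U^n$. So $K_n$ messages can be sent without error.

Conversely, each row of (3) avoids the symbol $0$ with probability at least $\frac12$. Hence every message of every code produces, with positive probability, an output in $\{*,1\}^n$. Such an output is determined by its pulse positions, so there are at most $K_n$ of them. In a zero-error code no two messages share a possible output, so there are at most $K_n$ messages. This proves (a).

### Step 3. One likelihood ratio, and the converse

Consider any strategy. Let $V$ collect the message, if there is one, and the encoder's randomness. Thus $U_t$ is a function of $(V,Y^{t-1})$. Let $W(\cdot\mid V)$ be the conditional law of $Y^n$ and $P$ its unconditional law.

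Let $T$ be the law of $Y^n$ under the $0$-policy. At each free time it makes an independent draw from
$$\mu=\left(1-p,\ \tfrac p2,\ \tfrac p2\right)=\left(\lambda^{-1},\ \tfrac12\lambda^{-d-1},\ \tfrac12\lambda^{-d-1}\right).$$

Among the first $n$ uses, let $L$ count the pulses. Let $N_0$ and $N_1$ count the uses of state $J$ without and with a pulse, and put $N=N_0+N_1$. Let $r\in\{0,\dots,d\}$ be the subscript of $C_n$, which is the number of refractory steps still to run.

Under $T$, an idle free time occupies one step and contributes a factor $\lambda^{-1}$. A pulse with its refractory period occupies $d+1$ steps and contributes $\frac12\lambda^{-d-1}$. Under $W$, the factors are read from (3). Thus, with $0^0=1$,
$$T(Y^n)=\lambda^{-(n+r)}\,2^{-L},\qquad W(Y^n\mid V)=2^{-(L-N_1)}(1-a)^{N_0}a^{N_1}.\tag{4}$$
Dividing gives
$$\boxed{\ \frac{W(Y^n\mid V)}{T(Y^n)}=\lambda^{n+r}\,(1-a)^{N_0}\,(2a)^{N_1}.\ }\tag{5}$$

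Each use of $J$ adds to the logarithm of (5) a term whose mean, given the past, is
$$(1-a)\log(1-a)+a\log(2a)=-\delta .$$
Writing $W/T=(W/P)(P/T)$ and taking expected logarithms, we get
$$I(V;Y^n)+\mathrm{KL}(P\|T)=(n+\mathbb E r)\rho-\delta\,\mathbb E N .$$
For a code with $M$ messages and error probability $P_e$, Fano's inequality now gives
$$(1-P_e)\log M+\mathrm{KL}(P\|T)+\delta\,\mathbb EN\le(n+d)\rho+1.\tag{6}$$

If $a\le a_c$, then $\delta\ge0$, so $C_{\rm fb}\le\rho$. With (a), this proves the "if" part of (b).

Under the hypotheses of (d) we have $\delta>0$, so (6) forces $\mathbb EN=o(n)$ and $\mathrm{KL}(P\|T)=o(n)$. A use of $J$ separates any two premature requests, so $N_{\rm p}\le N+1$. Also $D^n$ is a function of $Y^n$, so $\mathrm{KL}(P_{D^n}\|T_D)\le \mathrm{KL}(P\|T)$. This proves (d).

### Step 4. Achievability

Run the $\varepsilon$-policy, with $V$ the list of its coins for the first $n$ uses. Define the information density
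$$i_n=\log\frac{W(Y^n\mid V)}{P(Y^n)}.$$

Call time $t$ *fresh* if there was a pulse at $t-d-1$. At a free time that is not fresh, the state is $R$, so $Y_t$ has law $\mu$ given $Y^{t-1}$. At a fresh time, the state is $J$ with probability $\varepsilon$ given $Y^{t-1}$, because the coin just tossed in $F_1$ has not yet affected any output. So at a fresh time $Y_t$ has conditional law
$$\nu=(1-\varepsilon)\mu+\varepsilon\,(1-a,0,a).$$

Hence $P(Y^n)/T(Y^n)$ is the product of $\nu(Y_t)/\mu(Y_t)$ over the fresh times. Since $J$ is used only at fresh times, (5) gives
$$i_n=(n+r)\rho+\sum_{t\le n,\ t\text{ fresh}}G_t .$$
Here $G_t$ is the logarithm of the factor that $J$ contributes to (5) at time $t$ (zero if the state is $R$), minus $\log(\nu(Y_t)/\mu(Y_t))$.

The process restarts from $F_d$ at every pulse. So the successive $G_t$ are i.i.d. and bounded, with mean $-\varepsilon\delta-\mathrm{KL}(\nu\|\mu)$.

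The gaps between pulses are also i.i.d. A gap consists of $d+1$ steps and then, with probability $\nu(*)$, a geometric wait of mean $1/p$. Fresh times therefore have limiting density $1/(d+1+\nu(*)/p)$. By the strong law of large numbers, almost surely
$$\frac{i_n}{n}\longrightarrow \mathcal I:=\rho+\frac{-\varepsilon\delta-\mathrm{KL}(\nu\|\mu)}{d+1+\nu(*)/p}.\tag{7}$$

The denominator is $(1+dp)/p+O(\varepsilon)$. The inequality $\ln x\le x-1$ gives
$$0\le \mathrm{KL}(\nu\|\mu)\le(\log e)\sum_y\frac{(\nu(y)-\mu(y))^2}{\mu(y)}=O(\varepsilon^2).$$
So $\mathcal I$ has the expansion stated in (c).

*The rate $\mathcal I$ is achievable.* Draw $M$ independent copies of $V$ as codewords. Each is a deterministic feedback strategy. Decode to the unique codeword $v$ with $W(Y^n\mid v)>2^\gamma P(Y^n)$, if there is one.

An unsent codeword is independent of $Y^n$, and $\mathbb E\,W(y\mid V)=P(y)$ for each $y$. By Markov's inequality, it passes the test with probability at most $2^{-\gamma}$. Some codebook therefore has
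$$P_e\le\Pr\{i_n\le\gamma\}+M2^{-\gamma}.\tag{8}$$
For small $\eta>0$, take $\gamma=n(\mathcal I-\eta)$ and $M=\lfloor2^{n(\mathcal I-2\eta)}\rfloor$. By (7), $P_e\to0$.

*The rate $\mathcal I$ equals $\mathcal I_a(\varepsilon)$.* Bounded convergence in (7) gives $I(V;Y^n)/n\to\mathcal I$. By (2), $D^n$ and the two bits $A_{n-1},A_n$ determine $Y^n$, so $I(V;D^n)$ is within 2 of $I(V;Y^n)$. Finally, $I(V;D^n)$ equals $I(U^n\to D^n)=\sum_tI(U^t;D_t\mid D^{t-1})$, because both are $H(D^n)-\sum_tH(D_t\mid C_{t-1},U_t)$.

This proves (c). If $a>a_c$, the linear term in (c) is positive, so $C_{\rm fb}>\rho$. This completes (b) and the proof of Theorem 1. ∎

## 3. The capacity beyond the plateau

We prove Theorem 2 by tilting the reference law at fresh times. For $a>a_c$, the tilt is chosen so that all three rows of (3) are equally useful, as in Muroga's method for memoryless channels [8].

**The reference law.** On $(1,\infty)$ the left side of (1) increases and the right side decreases from $+\infty$. Since $0\le\theta\le1$, the left side is the larger at $2$. So there is a unique solution, and $1<\Lambda<2$. When $\theta=0$, equation (1) reduces to $\Lambda^d(\Lambda-1)=1$, so $\Lambda=\lambda$.

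Put $q=1-1/\Lambda$ and
$$\tilde\mu=\left(1-q,\ \tfrac q2,\ \tfrac q2\right),\qquad 
\tilde\nu=\Lambda^{-d-1}\left(\frac1{\Lambda-1},\ \frac{2^{-\theta}}2,\ \frac{2^{\theta}}2\right).$$
Equation (1) says that $\tilde\nu$ sums to one. Let $\tilde T$ be the law of $Y^n$ that draws from $\tilde\nu$ at fresh times and from $\tilde\mu$ at other free times.

Cut the output just before each fresh time. A complete piece after the first consists of $k\ge0$ idle steps, a pulse, and $d$ refractory steps. If $k\ge1$, it contributes to $\tilde T$ the factor
$$\tilde\nu(*)\,\Lambda^{-(k-1)}\,\frac q2=\frac12\Lambda^{-(k+d+1)}.$$
If $k=0$, it contributes $\frac12\Lambda^{-(d+1)}$, multiplied by $2^{\theta}$ if the pulse symbol is 1 and by $2^{-\theta}$ if it is 0.

Let $B$ be the number of fresh times with $Y_t=1$ minus the number with $Y_t=0$. Then
$$\log\tilde T(Y^n)=-n\log\Lambda-L+\theta B+O(1).$$
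The error is uniform over trajectories. It comes from a factor $q\Lambda^{d+1}$ for the first pulse, and a factor $(q\Lambda^{d+1})^{-1}$ or $\Lambda^{-r}$ for an unfinished last piece.

Combining this with (4), we obtain for every strategy
$$\log\frac{W(Y^n\mid V)}{\tilde T(Y^n)}=n\log\Lambda+\sum_{t\le n}Z_t+O(1).\tag{9}$$
Here $Z_t=0$ unless $t$ is fresh, and at fresh times it takes these values:

| State | $Y_t=*$ | $Y_t=0$ | $Y_t=1$ |
|---|---|---|---|
| $R$ | $0$ | $\theta$ | $-\theta$ |
| $J$ | $\log(1-a)$ | impossible | $\log(2a)-\theta$ |

The values that occur with positive probability are bounded in absolute value by some $b=b(a)>0$. Given $(V,Y^{t-1})$, the mean of $Z_t$ is $0$ in state $R$, under either input. In state $J$ it is $-\delta-a\theta=-\max\{\delta,0\}$.

So $\sum_t Z_t$ is a supermartingale, and it is a martingale when $a>a_c$. The Azuma–Hoeffding inequality [9] for supermartingales with increments bounded by $b$ states that
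$$\Pr\Big\{\sum_{t\le n}Z_t\ge\eta n\Big\}\le e^{-n\eta^2/(2b^2)}\qquad(\eta>0).\tag{10}$$

**Strong converse.** The decoding sets of a code with $M$ messages are disjoint, so their $\tilde T$-probabilities sum to at most one. Splitting on whether $W\le2^\gamma\tilde T$ gives
$$1-P_e\le\Pr\{\log(W/\tilde T)>\gamma\}+2^\gamma/M.$$
If $\log M\ge n(\log\Lambda+3\eta)$, take $\gamma=n(\log\Lambda+2\eta)$. The second term is at most $2^{-n\eta}$, and the first is exponentially small by (9) and (10).

**Achievability.** For $a\le a_c$ this is Theorem 1(a). Let $a>a_c$. The law $\tilde\nu$ is the combination of the three rows of (3), in order, with weights $\alpha,\beta,\varepsilon$ given by
$$\varepsilon=\frac{\tilde\nu(1)-\tilde\nu(0)}a,\qquad \beta=2\tilde\nu(0),\qquad \alpha=\tilde\nu(*)-(1-a)\varepsilon .$$
These weights sum to one, and $\beta,\varepsilon>0$. Also $\alpha>0$, because $a>\frac12$, $\theta\le1$ and $\Lambda<2$ give
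$$(1-a)\varepsilon\le a\varepsilon\le\tilde\nu(1)\le\Lambda^{-d-1}<\tilde\nu(*).$$

Use the policy that sends 1

- with probability $\varepsilon$ in state $F_1$;
- with probability $\beta/(\alpha+\beta)$ in state $R$ at a fresh time;
- with probability $q$ at a free time that is not fresh;

and sends 0 otherwise. As in Step 4, its output has conditional law $\tilde\nu$ at fresh times and $\tilde\mu$ at other free times. Thus $P=\tilde T$, and (9) is its information density $i_n$.

Applying (10) to $Z_t$ and to $-Z_t$ shows that $i_n/n\to\log\Lambda$ in probability. By (8), every rate below $\log\Lambda$ is achievable. ∎

For example, $d=2$ and $a=1$ give $\Lambda\approx1.4884$. So $C_{\rm fb}\approx0.5738$, while $C_{0,\rm fb}\approx0.5515$.

## 4. Two further consequences of (5)

Let $\sigma=1$ if $C_n\in\{S_0,\dots,S_{d-1}\}$, and $\sigma=0$ otherwise. Then $N_{\rm p}=N+\sigma$, and $\sigma=1$ implies $r\le d-1$.

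**The finite-block bound at $a=\frac13$.** Here $1-a=2a=\frac23$, so (5) gives
$$\frac WT=\lambda^{n+r}\left(\tfrac23\right)^{N_{\rm p}-\sigma}\le\Gamma\lambda^n\left(\tfrac23\right)^{N_{\rm p}},\qquad \Gamma=\max\{\lambda^d,\tfrac32\lambda^{d-1}\}.$$
Summing over the disjoint decoding sets yields
$$\Pr\{\text{correct decoding},\ N_{\rm p}\ge k\}\le\frac{\Gamma\lambda^n(2/3)^k}{M}.$$
This is the coding bound of [1, Theorem 7], with the same constant.

**The Bellman potential.** Let $\phi=T(Y^n)/T_D(D^n)$, the posterior probability of $Y^n$ given $D^n$ under $T$. Put $v_n=-r\rho-\delta\sigma-\log\phi$. Then (5) can be rewritten as
$$\log\frac{W(Y^n\mid V)}{T_D(D^n)}=n\rho-v_n-\delta N_{\rm p}+\big[N_0\log(1-a)+N_1\log(2a)+\delta N\big].$$
The bracket is a martingale. Taking the conditional mean of one increment gives the Bellman residuals of [1, Theorem 5]: $\delta$ for a premature request and $0$ for every other action. At $a=\frac13$ the bracket vanishes, which gives the trajectory identity of [1, Theorem 7].

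It remains to identify $v_n$ with the potential of [1]. Put $\ell=\log(\lambda+1)$. By Step 1, $D^n$ leaves at most two candidates for $Y^n$, and (4) gives their odds. Using $\lambda^{-d}=\lambda-1$, there are three cases.

- There is one candidate. Then $v_n=-r\rho-\delta\sigma$.
- There are two and $D_n=0$. They are "no pulse at $n$" and "pulse at $n$", with odds $2:\lambda^{-d}$. Then $v_n=\ell-1$ and $v_n=\ell$, respectively.
- There are two and $D_n=1$. They are "pulse at $n-1$" and "pulse at $n$", with odds $\lambda:1$. In both cases $v_n=\ell-d\rho-\delta\sigma$.

These are the values specified in [1], where the two ambiguous cases are the contexts $q_1$ and $q_3$. The potential is thus a boundary term, recording the unfinished refractory period and the receiver's uncertainty about the last two symbols. The proof in Section 2 avoids it by waiting two more channel uses.
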